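\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumitem,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ib}{\mathfrak t}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\calC}{\mathcal C}
\newcommand{\mm}{\mathsf m}
\newcommand{\PB}{\mathsf{PB}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Sol}{\mathsf{Sol}}
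\newcommand{\TAut}{\operatorname{TAut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title[One braid detects KV solutions from associators]{One braid detects the Kashiwara--Vergne solutions\\ that come from associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dancso, Halacheva, Laplante-Anfossi, Robertson and Singh obtain genus zero Kashiwara--Vergne (KV) solutions from moperad expansions. They also show that the braid representation of a symmetric KV solution factors through chord diagrams exactly when its KV associator is a Drinfeld associator. We prove that one braid is enough, and that neither symmetry nor the second KV equation need be assumed. A solution of the first KV equation comes from a moperad expansion as soon as it sends one pure braid, on any number of strands, to chord diagrams. The only braids to be excluded form an explicit abelian group of twists, which every solution sends to chord diagrams. For arbitrary genus zero solutions, not necessarily generated by a classical one, the same conclusion holds up to a chord diagram factor, with any one nontrivial Brunnian braid as the test.
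\end{abstract}
\maketitle

\section*{Introduction}

The Kashiwara--Vergne (KV) problem \cite{KV78}, solved by Alekseev and Meinrenken \cite{AM06}, asks for a change of variables that turns the Baker--Campbell--Hausdorff series into a sum and has a prescribed kind of Jacobian. Following \cite{AT12,AKKN18}, a \emph{KV solution of type $(0,n+1)$} is a tangential automorphism $F$ of the completed free Lie algebra on $x_1,\dots,x_n$ such that
\begin{align}
F(e^{x_1}\cdots e^{x_n})&=e^{x_1+\dots+x_n},\tag{KVI}\label{KV1}\\
J(F)&=\tr\bigl(h(x_1+\dots+x_n)-h(x_1)-\dots-h(x_n)\bigr)\tag{KVII}\label{KV2}
\end{align}
for some power series $h$, the Duflo function. Here $J$ is the non-commutative Jacobian. Solutions with $n=2$ are called classical. Composing a classical solution $F$ with itself along a parenthesization $w$ of $12\cdots n$ gives a solution $F_w$ of type $(0,n+1)$.

Alekseev, Enriquez and Torossian \cite{AET10} attach a classical solution $F_\Phi$ to each Drinfeld associator $\Phi$. Dancso, Halacheva, Laplante-Anfossi, Robertson and Singh \cite{DHLRS} recover the solutions $e^{st_{12}}F_\Phi$ and their composites from the expansions $\PaB^1_\K\to\CD^+$ of the moperad of parenthesized braids with a frozen strand. This paper is about recognizing the output of that construction.

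\textbf{Expanding a braid.}
Pure braids act on the free group generated by the $e^{x_i}$ and fix the product of the generators. So if $F$ satisfies \eqref{KV1} and $b$ is a pure braid, then $FbF^{-1}$ lies in the group $\SAut_n$ of special automorphisms. This group contains the much smaller group $\CD(n)$ of chord diagrams. We say that $F$ \emph{expands} $b$ if
\[
FbF^{-1}\in\CD(n).
\]
For a classical solution $F$, the maps $b\mapsto F_wbF_w^{-1}$ are part of an operad map $\varphi_F\colon\PaB_\K\to\SAut$. The converse theorem of \cite[\S5.2]{DHLRS} assumes that $F$ is a \emph{symmetric KV solution}. It says that the \emph{entire} map $\varphi_F$, or equivalently its extension to $\PaB^1_\K$, factors through chord diagrams precisely when the KV associator of $F$ is a Drinfeld associator.

\textbf{Main results.}
We remove both assumptions on $F$ beyond \eqref{KV1}, and we replace the entire map by one of its values. For a parenthesization $w$, let $\mathsf T_w\subset(\PB_n)_\K$ be the abelian group of dimension $n-1$ generated by the $\K$-powers of the full twists around the brackets of $w$.

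\begin{thm*}[Theorem~\ref{thm:classical}]
Let $F\in\TAut_2$ satisfy \eqref{KV1}. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $F$ comes from a moperad expansion $\PaB^1_\K\to\CD^+$ with coupling constant $1$;
\item $\varphi_F$ factors through $\CD$;
\item for some $n$ and $w$, the composite $F_w$ expands at least one $b\in(\PB_n)_\K\setminus\mathsf T_w$.
\end{enumerate}
\end{thm*}

This is optimal, because $F_w$ always expands $\mathsf T_w$. Thus in every arity the group of braids expanded by $F_w$ is either $\mathsf T_w$ or everything. In particular, (iii) forces $F$ to be symmetric and to satisfy \eqref{KV2}.

For $n\ge3$ there are KV solutions of type $(0,n+1)$ which are not composites of a single classical solution. Our second theorem covers them too. A braid is \emph{Brunnian} if deleting any one strand makes it trivial.

\begin{thm*}[Theorem~\ref{thm:genus0}]
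Let $n\ge3$, fix a parenthesization $w$, and let $F\in\TAut_n$ satisfy \eqref{KV1}. If $F$ expands one nontrivial Brunnian braid, then $F=\gamma\,(F_\Phi)_w$ for a unique $\gamma\in\CD(n)$ and a unique Drinfeld associator $\Phi$. In particular $F$ is a KV solution and expands every pure braid.
\end{thm*}

Both theorems rest on a Lie algebra statement, Theorem~\ref{thm:linear}: a special derivation whose bracket with one nonzero homogeneous Brunnian element of the Drinfeld--Kohno Lie algebra $\ib_n$ lies in $\ib_n$ must normalize $\ib_n$. The passage from the normalizer to associators is of a familiar kind. It is a variant of Ihara's description of the stable derivation algebra \cite{Iha92}, and of the stabilizer interpretation of $\mathsf{GRT}_1$ by Enriquez and Furusho \cite{EF26}. Those results start from a derivation of a whole braid Lie algebra; the new step here is to produce one from a single element. Felder \cite{Fel18} approaches $\grt_1$ from the KV side in a different way, through an infinite sequence of graph complex conditions.

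Our proof filters cyclic words by the number of occurrences of one letter. The first-order terms of this filtration are the intersection operations of \cite{AKKN18}, which Kuno \cite{Kun25} relates to emergent braids. Brunnian braids appear in KV theory, for a different purpose, in work of Ren \cite{Ren26}.

We do not decide the conjecture of Alekseev and Torossian that all classical KV solutions come from associators, which has been verified through weight $29$ \cite{NW25}. By the first theorem, it is equivalent to each classical KV solution expanding just one braid outside the twist groups. In the second theorem some hypothesis on the braid is necessary (Example~\ref{ex:sharp}), but we do not determine all braids for which it holds.

\textbf{Convention.}
The ground field $\K$ has characteristic zero, and associators have coupling constant $1$. Lie algebras are graded, and a hat denotes degree completion. The \emph{leading term} of a group element $g\neq1$ is the lowest degree term of $\log g$.

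\textbf{Plan of the paper.}
Section~\ref{sec:background} collects the results we quote and constructs $\varphi_F$ without symmetry. Section~\ref{sec:cyclic} computes an obstruction in cyclic words. Section~\ref{sec:brunnian} uses it to classify special cocycles vanishing on a Brunnian element. Section~\ref{sec:normalizer} proves the Lie algebra statement, and Section~\ref{sec:main} deduces the main theorems.

\section{Genus zero KV solutions and braids}\label{sec:background}

\subsection{Tangential and special derivations}
Let $\lie_n$ be the free Lie algebra on $x_1,\dots,x_n$, and put $x_A=\sum_{a\in A}x_a$. We use three standard facts about free Lie algebras \cite{Reu93}.
\begin{itemize}
\item Commuting elements are proportional.
\item The ideal generated by $x_n$ is the free Lie algebra on $U(\lie_{n-1})\cdot x_n\cong U(\lie_{n-1})$, where the dot is the adjoint action.
\item Over an ordered alphabet, the lexicographically largest word of a nonzero Lie polynomial of fixed word length is strictly larger than its proper rotations.
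\end{itemize}

A derivation $u$ is \emph{tangential} if $u(x_i)=[x_i,u_i]$ with $u_i\in\lie_n$. We normalize $u_i$ to have no term linear in $x_i$ alone. It is \emph{special} if moreover $u(x_1+\dots+x_n)=0$. We obtain graded Lie algebras $\sder_n\subset\tder_n$, whose completions exponentiate to $\SAut_n\subset\TAut_n$.

For disjoint sets $A_1,\dots,A_k$ of labels and $u\in\tder_k$, the \emph{cabling} $u^{A_1,\dots,A_k}$ has component $u_j(x_{A_1},\dots,x_{A_k})$ at each label in $A_j$, and component $0$ elsewhere. The \emph{deletion} $s_i$ sets $x_i=0$, and $\pi_S$ deletes all labels outside $S$. These are Lie algebra maps, and we use the same notation for groups. An element is \emph{Brunnian} if every $s_i$ kills it. We will often use the following rule:
\begin{equation}\label{eq:commute}
\text{a special derivation in the letters of one $A_j$ commutes with }u^{A_1,\dots,A_k}.
\end{equation}
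Indeed, it kills all components of $u^{A_1,\dots,A_k}$, and the latter acts on the letters of $A_j$ by a single inner derivation.

The Drinfeld--Kohno Lie algebra $\ib_n$ embeds in $\sder_n$, with $t_{ij}$ having components $x_j$ at $i$ and $x_i$ at $j$ \cite[Proposition~3.11]{AT12}. Thus $\CD(n)=\exp(\hat\ib_n)\subset\SAut_n$. The two Lie algebras agree in degree $1$, and $\sder_2$ vanishes in degree $2$. Put $t_A=\sum_{i<j\in A}t_{ij}$. Then $t_{\{1,\dots,n\}}=[-,x_1+\dots+x_n]$ is central in $\sder_n$.

Let $\cyc_n$ be the space of cyclic words. The cyclic derivatives $\partial_iH$ of $H\in\cyc_n$ are defined by requiring $D(H)=\sum_i\tr(D(x_i)\,\partial_iH)$ for all derivations $D$ of the free associative algebra. They satisfy $\sum_i[x_i,\partial_iH]=0$. The \emph{Hamiltonian} of $u\in\sder_n$ of degree $m$ is $H_u=\frac1{m+1}\tr\sum_ix_iu_i$, and
\begin{equation}\label{eq:ham}
u_i=\partial_iH_u,\qquad H_{[u,v]}=u(H_v),\qquad H_{t_{ij}}=\tr(x_ix_j);
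\end{equation}
see \cite[\S6]{Dri90} and \cite[\S2.3]{NW25}. Cabling and deletion act on Hamiltonians by substitution. No $H_u$ contains a pure power $\tr(x_i^k)$.

\subsection{KV solutions from associators}
Let $\Sol(n)\subset\TAut_n$ be the set of solutions of \eqref{KV1}. It is a torsor under left multiplication by $\SAut_n$. For $F\in\TAut_2$, define $F_w$ recursively: $F_w=1$ if $w$ is one letter, and
\[
F_{(w'w'')}=F^{A',A''}F_{w'}F_{w''},
\]
where $A'$ and $A''$ are the label sets of $w'$ and $w''$. The definition and \eqref{eq:commute} give
\begin{equation}\label{eq:composites}
\pi_S(F_w)=F_{w|S},\qquad (gF)_w=g_wF_w\quad(g\in\SAut_2),\qquad (e^{st_{12}})_w=e^{st_{\{1,\dots,n\}}}.
\end{equation}
For $F\in\Sol(2)$, the \emph{KV associator} is $G_F=F_{1(23)}F_{(12)3}^{-1}\in\SAut_3$.

Let $B\in\TAut_2$ be given by $x_1\mapsto x_1$ and $x_2\mapsto e^{-x_1}x_2e^{x_1}$. In the Artin action, the positive crossing of adjacent strands labeled $i,j$ acts by $B^{i,j}$. A labeled braid then carries the product of the $e^{x_i}$ in the order of its source to their product in the order of its target. We identify braids with these automorphisms. In particular the prounipotent completion $(\PB_n)_\K$ is a subgroup of $\TAut_n$, on which $s_i$ is strand deletion.

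\begin{theorem}[{\cite{AET10}, \cite[\S\S2.4 and 4]{DHLRS}}]\label{thm:AET}
Each Drinfeld associator $\Phi\in\CD(3)$ determines a symmetric KV solution $F_\Phi$ with $G_{F_\Phi}=\Phi$. For every parenthesization $w$ of $12\cdots n$, the composite $F_{\Phi,w}:=(F_\Phi)_w$ is a KV solution, and conjugation by it is an isomorphism $(\PB_n)_\K\to\CD(n)$. The classical solutions given by moperad expansions with coupling constant $1$ are exactly the $e^{st_{12}}F_\Phi$ with $s\in\K$.
\end{theorem}

To match this with the cited statements, recall that $F_{\Phi,w}$ is the restriction to the free normal subgroup of the isomorphism $(\PB_{n+1})_\K\to\CD(n+1)$ defined by $\Phi$ at the object $0(w)$. That isomorphism carries the complement $(\PB_n)_\K$ onto $\CD(n)$. The other moperad expansions over $\Phi$ take the value $e^{st_{12}}\Phi(t_{01},t_{12})$ on $(01)2\to0(12)$, which accounts for the factor $e^{st_{12}}$.

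Conjugation does not change leading terms, so the leading term of a pure braid lies in $\ib_n$. The leading term of a nontrivial Brunnian braid is Brunnian.

\begin{theorem}[{\cite[\S5]{Dri90}, \cite{Fur10}}]\label{thm:DF}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Drinfeld associators exist over $\K$ and form a torsor under $\mathsf{GRT}_1$. In particular, if $\Phi$ is an associator and $\psi\in\grt_1\subset\ib_3$ has degree $m$, then some associator equals $\Phi+\psi$ modulo degrees $>m$.
\item A homogeneous $\psi\in\ib_3$ of degree $\ge3$ with $\psi^{2,3,4}+\psi^{1,23,4}+\psi^{1,2,3}=\psi^{12,3,4}+\psi^{1,2,34}$ lies in $\grt_1$.
\end{enumerate}
\end{theorem}

\subsection{Operad maps without symmetry}
For $F\in\Sol(2)$ and a parenthesized braid $b\colon w\to w'$, put
\[
\varphi_F(b)=F_{w'}\,b\,F_w^{-1}\in\SAut_n .
\]
If $A$ is the label set of a bracket of $w$, let $X_A$ be the ordered product of the $e^{x_a}$, $a\in A$. The full twist $T_A$ sends $x_a$ to $X_A^{-1}x_aX_A$ for $a\in A$ and fixes the other letters. The following repackages computations of \cite{AT12,AET10}.

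\begin{prop}\label{prop:operad}
For every $F\in\Sol(2)$, the map $\varphi_F\colon\PaB_\K\to\SAut$ is a map of operads. It sends the associativity morphism to $G_F$, the crossing to $F^{2,1}BF^{-1}$, and $T_A$ to $e^{t_A}$.
\end{prop}

\begin{proof}
Functoriality, equivariance and the first two values are immediate. Insert a parenthesized word $v$, with label set $A$, at the label $i$ of $w$. Then $F_{w\circ_iv}=F_w^{\dots,A,\dots}F_v$. Hence $\varphi_F(\id_w\circ_ib')$ is $\varphi_F(b')$, placed on the letters of $A$, by \eqref{eq:commute}.

Next, $F_v(b\circ_i\id_v)F_v^{-1}=b^{\dots,A,\dots}$. It suffices to check this for one crossing involving $i$. The cabled crossing either conjugates another letter by $X_A$, and $F_v(X_A)=e^{x_A}$, or conjugates all letters of $A$ by the exponential of another letter, and then it commutes with $F_v$. It follows that $\varphi_F(b\circ_i\id_v)=\varphi_F(b)^{\dots,A,\dots}$. So $\varphi_F$ is an operad map. Finally $F_vT_AF_v^{-1}=e^{t_A}$, again because $F_v(X_A)=e^{x_A}$.
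\end{proof}

By definition, $F$ is symmetric when $F^{2,1}BF^{-1}=e^{t_{12}/2}$. For a symmetric KV solution, $\varphi_F$ is therefore the operad map of \cite[\S5.2]{DHLRS}.

\section{Cyclic words with a distinguished letter}\label{sec:cyclic}

Let $L=\lie_r=\bigoplus_{m\ge1}L_m$, $\Lambda=U(L)$ and $z=x_1+\dots+x_r$, and let $y=x_{r+1}$ be one more letter. Write $\calC_k\subset\cyc_{r+1}$ for the span of the cyclic words of $y$-degree $k$. For $k\ge1$, send $\tr(yh_1\cdots yh_k)$ to the sum of the cyclic shifts of $h_1\otimes\dots\otimes h_k$. This identifies $\calC_k$ with the cyclically invariant part of $\Lambda^{\otimes k}$, on which $L$ acts by commutators. We denote this action by a dot.

Symmetrization gives an isomorphism of $L$-modules
\[
\Lambda^{\otimes k}\cong S(L)^{\otimes k}=\bigoplus S^{e_1}(L)\otimes\dots\otimes S^{e_k}(L).
\]
We call these the \emph{PBW summands}. Each is a submodule of $L^{\otimes M}$, where $M=\sum e_j$ is its \emph{PBW degree}. The \emph{symbol} $\bar h$ of $h\ne0$ is its component of highest PBW degree. Symbols multiply in the polynomial ring $S(L)^{\otimes k}$.

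\begin{lemma}\label{lem:inv}
Let $0\ne\beta\in L_d$. The kernel of $\beta$ on $L^{\otimes M}$ is $\K\beta^{\otimes M}$. Hence its kernel on $\Lambda^{\otimes k}$ is $\K[\beta]^{\otimes k}$, and its kernel on $\calC_k$ is spanned by cyclic words in $\beta$ and $y$.
\end{lemma}

\begin{proof}
Write $L^{\otimes M}=L\otimes N$ and let $\beta\cdot T=0$, $T\ne0$. Let $T_m\in L_m\otimes N$ be the nonzero component with $m$ largest. The component of $\beta\cdot T$ in $L_{m+d}\otimes N$ is $(\ad\beta\otimes1)T_m$. So $m=d$ and $T_m=\beta\otimes\nu$. If $T-\beta\otimes\nu$ were nonzero, with top component in $L_{m'}\otimes N$, then $\beta\cdot T$ would have a nonzero component in $L_{m'+d}\otimes N$. So $T=\beta\otimes\nu$ with $\beta\cdot\nu=0$, and we induct on $M$.
\end{proof}

Now let $u\in\sder_{r+1}$ be homogeneous with $H_u\equiv\tr(y\beta)$ modulo $\calC_{\ge2}$, where $0\neq\beta\in L_d$. Write $u=u^{(0)}+u^{(1)}+\cdots$, where $u^{(j)}$ raises the $y$-degree by $j$. Then $u^{(0)}(x_i)=0$ and $u^{(0)}(y)=[y,\beta]$, so $u^{(0)}K=\beta\cdot K$ for $K\in\calC_k$. The next lemma shows that the invariants of $u^{(0)}$ are obstructed at the next order.

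\begin{lemma}\label{lem:obstruction}
Assume $d\ge2$ and $k\ge2$. Let $K\in\calC_k$ be homogeneous, with $\beta\cdot K=0$ and $K\notin\K\tr(y^k)$. Then $u^{(1)}K\ne0$, and its symbol lies in $S(L_{\le d})^{\otimes(k+1)}$.
\end{lemma}

\begin{proof}
Write $\beta=\sum p_ix_i$ in $\Lambda$, and let $*$ be the antipode. Every derivation $D$ satisfies $D(\beta)=\sum p_i\cdot D(x_i)$, so $\partial_i\tr(y\beta)=p_i^*\cdot y$. Hence
\[
u^{(1)}(\beta)=\rho\cdot y,\qquad\rho=\sum_ip_ix_ip_i^*,\qquad u^{(1)}(y)=[y,q\cdot y],
\]
where $q\in\Lambda$ has degree $d-1$ and $q\cdot y$ is the part of $u_{r+1}$ of $y$-degree one.

By Lemma~\ref{lem:inv}, $K=\tr g(\beta,y)$ for a bihomogeneous non-commutative polynomial $g$. Let $g_1,g_2$ be the two cyclic derivatives of $\tr g$, evaluated at $(\beta,y)$. Then $g_1\ne0$, since $\tr(\beta g_1)$ is a positive multiple of $K$. Using $[\beta,g_1]+[y,g_2]=0$, we find
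\begin{equation}\label{eq:theta}
u^{(1)}K=\tr\bigl(g_1\,(\rho\cdot y)\bigr)+\tr\bigl(g_2\,[y,q\cdot y]\bigr)=\tr\bigl(g_1\,(\theta\cdot y)\bigr),\qquad\theta=\rho-\beta q .
\end{equation}

We determine the symbol of $\theta$. The $p_i$ have degree $d-1\ge1$, so their largest PBW degree $m$ is at least $1$. The component of $\rho$ of PBW degree $2m+1$ is $(-1)^m\sum\bar p_i^{\,2}x_i$, summed over the $p_i$ of PBW degree $m$. This is nonzero. Indeed, in any monomial order the leading monomial of $\bar p_i^{\,2}x_i$ is a square times $x_i$, so these leading monomials are distinct. Moreover $\bar\rho\in S(L_{<d})$, so it cannot cancel against $\beta\bar q$. Therefore
\[
\bar\theta=P_0+\beta P_1\neq 0,
\]
where $P_0,P_1\in S(L_{<d})$ are homogeneous polynomials, each zero or of polynomial degree at least $2$.

Write $g_1=\sum c_{i_0\dots i_k}\beta^{i_0}y\beta^{i_1}\cdots y\beta^{i_k}$, and let $\sum\theta'\otimes\theta''$ be the coproduct of $\theta$. Then \eqref{eq:theta} is the sum of the cyclic shifts of
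\[
\sum c_{i_0\dots i_k}\;(\theta'')^*\beta^{i_0}\otimes\beta^{i_1}\otimes\dots\otimes\beta^{i_k}\theta'\ \in\ \Lambda^{\otimes(k+1)}.
\]
Let $\xi^{(j)}$ denote the variables in the $j$th copy of $S(L)$, $0\le j\le k$. The symbol of this tensor is
\[
G\bigl(\beta^{(0)},\dots,\beta^{(k)}\bigr)\;\bar\theta\bigl(\xi^{(k)}-\xi^{(0)}\bigr),
\]
where $G\ne0$ is the commutative polynomial with coefficients $c_{i_0\dots i_k}$. By the degree bound on $P_0$ and $P_1$, it contains monomials involving variables from $L_{<d}$ in both slots $k$ and $0$. Every other cyclic shift involves such variables only in a different pair of adjacent slots, because $k+1\ge3$. So these monomials survive in the cyclic sum. That sum is therefore the symbol of $u^{(1)}K$, and it involves only variables from $L_{\le d}$.
\end{proof}

\section{Special cocycles and Brunnian elements}\label{sec:brunnian}

We keep the notation of Section~\ref{sec:cyclic} and assume $r\ge2$.

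\begin{definition}
Let $N$ be an $L$-module. A \emph{cocycle} is a linear map $c\colon L\to N$ with $c([\beta,\beta'])=\beta\cdot c(\beta')-\beta'\cdot c(\beta)$. It is \emph{special} if $c(\ell)\in\ell\cdot N$ for each $\ell\in\{x_1,\dots,x_r,z\}$.
\end{definition}

For example, every coboundary $\delta\nu\colon\beta\mapsto\beta\cdot\nu$ is special. The special cocycles with values in $L$ are the sums of a special and an inner derivation.

\subsection{Coefficients in the free Lie algebra}

\begin{prop}\label{prop:inner}
Let $D\colon L\to L$ be a homogeneous special cocycle of positive degree. If $D$ kills a nonzero Brunnian element $\alpha$, then $D$ is inner.
\end{prop}

\begin{proof}
We may take $\alpha$ homogeneous, and we induct on $r$. In this proof the distinguished letter is $y=x_r$, and Section~\ref{sec:cyclic} is applied to $L'=\lie_{r-1}$ and $\Lambda'=U(L')$. Write $D=u+\ad\phi$ with $u\in\sder_r$ and $\phi\in L$ homogeneous. Let $\alpha'$ be the part of $\alpha$ of lowest $y$-degree $e$. It is Brunnian, so $e\ge1$, and we view $\alpha'$ in $(\Lambda'\cdot y)^{\otimes e}\cong\Lambda'^{\otimes e}$.

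\emph{Step 1: reduction to $s_ru=0$.} This is automatic for $r=2$, so let $r\ge3$. The part of $D$ preserving the $y$-degree kills $\alpha'$. It restricts to a special cocycle $D'=s_ru+\ad(s_r\phi)$ on $L'$, and sends $y$ to $[y,h]$ for some $h\in L'$. On each factor of $\Lambda'^{\otimes e}$ it acts by $\xi\mapsto D'\xi-\xi h$. Now $D'$ preserves the PBW summands. If $h\ne0$, the image of $\alpha'$ would have the nonzero symbol $-(h^{(1)}+\dots+h^{(e)})\overline{\alpha'}$. So $h=0$. Passing to a PBW summand, we see that $D'$ kills a nonzero Brunnian tensor $T\in L'^{\otimes M}$.

Contracting $T$ with linear forms on all factors but one gives a finite-dimensional subspace of $L'$, which is stable under $D'$. As $D'$ raises degrees, it is nilpotent there. So $T\in V^{\otimes M}$, where $V$ is the union of the kernels of the powers of $D'$. Since $s_jT=0$, no $s_j$ is injective on $V$. As $\ker s_j$ is stable under $D'$, it follows that $\ker D'\cap\ker s_j\ne0$ for every $j<r$.

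These are ideals of the Lie algebra $\ker D'$. Two nonzero ideals of it intersect nontrivially, because commuting elements are proportional. So $D'$ kills a nonzero Brunnian element, and is inner by induction. Then $s_ru$ is inner and special, hence a multiple of $\ad(x_1+\dots+x_{r-1})$. Moving the same multiple of $\ad z$ from $u$ to $\ad\phi$, we get $s_ru=0$.

If $u=0$ we are done. Otherwise let $p\ge1$ be the lowest $y$-degree in $H_u$.

\emph{Step 2: the case $p=1$.} Here $H_u\equiv\tr(y\beta)$ with $0\ne\beta\in L'$. If $r=2$, then $u$ is a multiple of $t_{12}$, which is inner. Let $r\ge3$; we derive a contradiction.

There is an $m\ge2$ with $\tr(\alpha'^m)\ne0$. To see this, pick a word $x_{i_1}\cdots x_{i_l}$ occurring in $\alpha'$. Substitute for each $x_i$ the $l\times l$ matrix $\sum_{j:\,i_j=i}E_{j,j+1}$, with indices modulo $l$. Then $\alpha'$ becomes a nonzero diagonal matrix, so one of its powers $m\ge2$ has nonzero trace.

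Put $K=\tr(\alpha^m)=K_k+K_{k+1}+\cdots$, where $k=em\ge2$ and $K_k=\tr(\alpha'^m)$. Since $D$ and $\ad\phi$ kill $K$, so does $u$. This gives
\[
\beta\cdot K_k=0,\qquad u^{(1)}K_k=-\beta\cdot K_{k+1}.
\]
By Lemma~\ref{lem:inv}, $K_k\in\K[\beta]^{\otimes k}$. If $\beta$ had degree $1$, then $s_j\beta\ne0$ for some $j<r$, so $s_jK_k\ne0$. This is impossible as $\alpha'$ is Brunnian. So Lemma~\ref{lem:obstruction} applies, and $u^{(1)}K_k$ contains a monomial all of whose variables have degree at most $\deg\beta$. But every monomial of $\beta\cdot K_{k+1}$ has a variable of degree greater than $\deg\beta$, a contradiction.

\emph{Step 3: the case $p\ge2$ is impossible.} The lowest part of $u$ raises the $y$-degree by $p-1$. It is the derivation $U$ with $U(L')=0$ and $U(y)=[y,\psi]$, where $\psi\notin\K y$ has $y$-degree $p-1$.

We have $u(\alpha)=[\alpha,\phi]$. If the lowest part of $\phi$ has $y$-degree less than $p-1$, it commutes with $\alpha'$ and is a multiple of it. So after subtracting a multiple of $\alpha$ from $\phi$, we may assume that $\phi$ has $y$-degree at least $p-1$. With $\phi'$ its part of $y$-degree $p-1$, we obtain
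\begin{equation}\label{eq:lowest}
U(\alpha')=\alpha'\phi'-\phi'\alpha'.
\end{equation}
Read this in the free associative algebra on the letters $y_\xi=\xi\cdot y$, where $\xi$ runs over the words in $x_1,\dots,x_{r-1}$. Order these letters first by the length of $\xi$ and then lexicographically. Order words of equal length in the $y_\xi$ lexicographically.

Let $y_\eta P$ and $y_\xi Q$ be the largest words of $\psi$ and $\alpha'$. They exceed their proper rotations, and $\psi,\alpha'\notin\K y$, so $\eta$ and $\xi$ are nonempty. The largest word of $U(y_\zeta)=\zeta\cdot[y,\psi]$ is $y_{\zeta\eta}P\,y_\emptyset$. Hence the largest word of $U(\alpha')$ is
\[
y_{\xi\eta}P\,y_\emptyset\,Q ,
\]
whose $p$th letter is $y_\emptyset$. Its first letter exceeds $y_\xi$, while every word of $\alpha'\phi'$ begins with a letter at most $y_\xi$. By \eqref{eq:lowest} it is therefore the largest word of $\phi'\alpha'$. But the $p$th letter of that word is $y_\xi\ne y_\emptyset$.
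\end{proof}

\subsection{Coefficients in tensor powers}
We need a stronger version, in which the value at $\alpha$ is only assumed to have factors of small degree.

\begin{prop}\label{prop:tensor}
Let $0\ne\alpha\in L_d$ be Brunnian, and let $c\colon L\to L^{\otimes M}$ be a special cocycle with $c(\alpha)\in(L_{\le d})^{\otimes M}$. Then $c$ is a multiple of $\delta(\alpha^{\otimes M})$. In particular $c(\alpha)=0$.
\end{prop}

\begin{proof}
Note that $d\ge2$. The case $M=0$ is trivial. Single out the $j$th factor and write $L^{\otimes M}=L\otimes N$. Call \emph{height} of $c$ the least $e\ge0$ such that all $c(x_i)$ lie in $L_{\le e+1}\otimes N$. For $\ell\in\{x_1,\dots,x_r,z\}$ write $c(\ell)=\ell\cdot m_\ell$. Since $\ad\ell$ has kernel $\K\ell$, comparison of top components gives
\begin{equation}\label{eq:height}
m_\ell\in(L_{\le e}+\K\ell)\otimes N .
\end{equation}
In particular, if $e=0$ then $c(x_i)\in x_i\otimes N$.

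Suppose $e\ge1$. By the cocycle identity, $c$ maps $L_m$ into $L_{\le m+e}\otimes N$, and the components in $L_{m+e}\otimes N$ form a nonzero derivation $D\colon L\to L\otimes N$. Its coefficients in a basis of $N$ are special by \eqref{eq:height}. They kill $\alpha$, because $d+e>d$. By Proposition~\ref{prop:inner} they are inner, hence multiples of $\ad\alpha$. So $e=d$ and $D(\beta)=[\beta,\alpha]\otimes\nu_j$ for some $\nu_j\in N$.

The special cocycle $c-\delta(\alpha\otimes\nu_j)$ has height less than $d$, and its value at $\alpha$ still lies in $L_{\le d}\otimes N$. By the preceding paragraph its height is $0$. Putting $\nu_j=0$ when $e=0$, we have in all cases
\begin{equation}\label{eq:shape}
c(x_i)\in[x_i,\alpha]\otimes\nu_j+\alpha\otimes(x_i\cdot\nu_j)+x_i\otimes N.
\end{equation}

Let $W_i=\K x_i\oplus\K\alpha\oplus\K[x_i,\alpha]$. Since \eqref{eq:shape} holds for every $j$, we have $c(x_i)\in W_i^{\otimes M}$. So $\nu_j\in W_i^{\otimes(M-1)}$ for all $i$. As $W_1\cap W_2=\K\alpha$, it follows that $\nu_j=\lambda_j\alpha^{\otimes(M-1)}$.

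Subtracting $\lambda_1\delta(\alpha^{\otimes M})$ from $c$, we may assume $\lambda_1=0$. Then the first factor of $c(x_i)$ lies in $\K x_i$, and \eqref{eq:shape} forces all $\lambda_j=0$. So $c(x_i)\in\K x_i^{\otimes M}$. But $c(x_i)\in x_i\cdot L^{\otimes M}$ has no component of total degree $M$. Hence $c=0$.
\end{proof}

\section{The normalizer of the infinitesimal braids}\label{sec:normalizer}

Let $n=r+1\ge3$ and $y=x_n$, and let $\nn_n$ be the normalizer of $\ib_n$ in $\sder_n$. It is a graded Lie subalgebra.

\subsection{The cocycle of a special derivation}
The Lie algebra map $\kappa\colon L\to\ib_n$, $x_i\mapsto t_{in}$, is an isomorphism onto $\ib_n\cap\ker s_n$. By \eqref{eq:ham} and induction on degree, $H_{\kappa(\beta)}\equiv\tr(y\beta)$ modulo $\calC_{\ge2}$. So for $u\in\sder_n$ with $s_nu=0$ there is a unique decomposition
\[
H_u=H_{\kappa(\beta)}+\mm(u),\qquad\beta\in L,\quad\mm(u)\in\calC_{\ge2},
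\]
namely with $\beta=u_n|_{y=0}$. We have $\mm(u)=0$ if and only if $u\in\ib_n$. Make $\calC_{\ge2}$ an $L$-module through $\kappa$. Then $\mm([\kappa(\beta),u])=\kappa(\beta)\,\mm(u)$. The associated graded module for the $y$-degree is $\bigoplus_{k\ge2}\calC_k$ with the commutator action.

\begin{lemma}\label{lem:strict}
For $\ell\in\{x_1,\dots,x_r,z\}$, the kernel of $\kappa(\ell)$ on $\calC_{\ge2}$ is spanned by cyclic words in $\ell$ and $y$. If a special cocycle $c\colon L\to\calC_{\ge2}$ takes values in $\calC_{\ge k}$, then its component $c_k\colon L\to\calC_k$ is a special cocycle for the commutator action.
\end{lemma}

\begin{proof}
On the algebra generated by $\ell$ and $y$, the derivation $\kappa(\ell)$ is $[-,\ell+y]$. So it kills the cyclic words in $\ell$ and $y$. Suppose $\kappa(\ell)m\in\calC_{\ge k}$. If the lowest part of $m$ has $y$-degree less than $k$, it is a combination of such words by Lemma~\ref{lem:inv}, and can be removed without changing $\kappa(\ell)m$. Repeating this, we arrange $m\in\calC_{\ge k}$. Both claims follow.
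\end{proof}

For $v\in\sder_n$, define
\[
c_v\colon L\to\calC_{\ge2},\qquad c_v(\beta)=\mm([\kappa(\beta),v]).
\]
This is a cocycle by the Jacobi identity. To see that it is special, let $u=s_nv$ and put $v_{x_i}=u^{1,\dots,\{i,n\},\dots,r}$ and $v_z=u^{1,\dots,r}$. Each $v_\ell$ commutes with $\kappa(\ell)$ by \eqref{eq:commute}, and $s_n(v-v_\ell)=0$. Therefore
\begin{equation}\label{eq:special}
c_v(\ell)=\kappa(\ell)\,\mm(v-v_\ell),\qquad\ell\in\{x_1,\dots,x_r,z\}.
\end{equation}

\begin{theorem}\label{thm:linear}
Let $n\ge3$, let $a\in\ib_n$ be nonzero, homogeneous and Brunnian, and let $v\in\sder_n$. If $[v,a]\in\ib_n$, then $v\in\nn_n$.
\end{theorem}

\begin{proof}
We may take $v$ homogeneous. Write $a=\kappa(\alpha)$, so that $\alpha\in L_d$ is Brunnian and $d\ge2$. The cocycle $c=c_v$ satisfies $c(\alpha)=0$. Suppose $c\ne0$, and let $k\ge2$ be the lowest $y$-degree occurring in its values.

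By Lemma~\ref{lem:strict}, $c_k$ is a nonzero special cocycle vanishing at $\alpha$. Applying Proposition~\ref{prop:tensor} to each PBW summand gives $c_k=\delta K$ with $K\in\K[\alpha]^{\otimes k}$. We may take $K$ homogeneous and, by averaging, cyclically invariant. Thus $K\in\calC_k$. It is not a multiple of $\tr(y^k)$, since $c_k\ne0$.

Now consider $c'(\beta)=c(\beta)-\kappa(\beta)K$. This is a special cocycle with values in $\calC_{\ge k+1}$. By Lemma~\ref{lem:strict}, $c'_{k+1}$ is special, and
\[
c'_{k+1}(\alpha)=-a^{(1)}K .
\]
By Lemma~\ref{lem:obstruction}, the projection of this value to some PBW summand is a nonzero element of $(L_{\le d})^{\otimes M}$. This contradicts Proposition~\ref{prop:tensor}.

So $c=0$, that is, $[v,t_{in}]\in\ib_n$ for all $i<n$. The hypotheses are invariant under relabeling the strands, so $[v,t_{ij}]\in\ib_n$ for all $i\ne j$.
\end{proof}

\subsection{From the normalizer to $\grt_1$}
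For $u\in\sder_2$, put $\mathrm du=u^{1,23}+u^{2,3}-u^{12,3}-u^{1,2}$. The following is the form of Ihara's stability property \cite{Iha92} that we need.

\begin{prop}\label{prop:normalizer}
Let $v\in\nn_n$ be homogeneous of degree $m\ge2$, and let $u=\pi_{12}v\in\sder_2$. Then $\mathrm du\in\grt_1$. If $u=0$, then $v\in\ib_n$.
\end{prop}

\begin{proof}
Deletions map $\nn_n$ to $\nn_{n-1}$. For the first claim we may thus assume $n=3$. Since $c_v=0$, Equation~\eqref{eq:special} and Lemma~\ref{lem:strict} give $\tau,\tau'\in\ib_3$ of degree $m$ and $P,Q\in\cyc_2$ with
\[
H_v=H_u(x_1,x_2+x_3)+H_\tau+P(x_2,x_3)=H_u(x_1,x_2)+H_{\tau'}+Q(x_1+x_2,x_3).
\]
Every deletion kills $\tau$ and $\tau'$, and Hamiltonians contain no pure powers. Setting $x_1=0$ gives $P=Q$, and setting $x_2=0$ gives $Q=H_u$. Hence $\mathrm du=\tau'-\tau\in\ib_3$. Being a cosimplicial coboundary, it satisfies the linear pentagon equation. If $m=2$ then $u=0$. Otherwise Theorem~\ref{thm:DF}(b) applies.

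For the second claim, $s_nv\in\ib_{n-1}$ by hypothesis if $n=3$, and by induction if $n>3$. Subtracting it, we may assume $s_nv=0$. Then $\kappa(x_1)$ and $\kappa(x_2)$ kill $\mm(v)$. By Lemma~\ref{lem:strict}, $\mm(v)$ involves only the letter $y$. It is a Hamiltonian, so it is zero.
\end{proof}

\section{Recognizing KV solutions from one braid}\label{sec:main}

\subsection{Arbitrary genus zero solutions}

\begin{theorem}\label{thm:genus0}
Let $n\ge3$, let $w$ be a parenthesization of $12\cdots n$, and let $F\in\Sol(n)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $F=\gamma F_{\Phi,w}$ for some $\gamma\in\CD(n)$ and some Drinfeld associator $\Phi$;
\item $F$ expands every element of $(\PB_n)_\K$;
\item $F$ expands some $b\ne1$ in $(\PB_n)_\K$ whose leading term is Brunnian, for instance a nontrivial Brunnian braid.
\end{enumerate}
In this case $\gamma$ and $\Phi$ are unique, and $F$ satisfies \eqref{KV2}.
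\end{theorem}

\begin{proof}
Theorem~\ref{thm:AET} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii).

We first show that
\begin{equation}\label{eq:inN}
FF_{\Phi,w}^{-1}\in\exp(\hat\nn_n)\quad\text{for every associator }\Phi .
\end{equation}
Put $g=FF_{\Phi,w}^{-1}$ and $\tilde a=\log(F_{\Phi,w}bF_{\Phi,w}^{-1})$. Then $\tilde a$ and $\Ad_g\tilde a$ lie in $\hat\ib_n$, and the lowest term $a$ of $\tilde a$ is Brunnian. These properties persist if $g$ is multiplied on the left by an element of $\exp(\hat\nn_n)$. If $g\notin\exp(\hat\nn_n)$, we can thereby arrange that its leading term $v$ is not in $\nn_n$. But the component of $\Ad_g\tilde a-\tilde a$ of degree $\deg v+\deg a$ is $[v,a]$. So $[v,a]\in\ib_n$, contradicting Theorem~\ref{thm:linear}.

Next let $E=\pi_{12}F\in\Sol(2)$. For any associator $\Phi$, write $E=e^{st_{12}}fF_\Phi$, where $f\in\SAut_2$ and $\log f$ has no term of degree $1$. By \eqref{eq:composites},
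\[
G_E=f_{1(23)}\,\Phi\,f_{(12)3}^{-1}.
\]
Suppose $f\ne1$, with leading term $u$. By \eqref{eq:inN} we have $u\in\pi_{12}\nn_n$, so $\mathrm du\in\grt_1$ by Proposition~\ref{prop:normalizer}. Also $\mathrm du\ne0$, because its first component at $x_1=0$ is $-u_1(x_2,x_3)$, and $u_1=0$ would force $u=0$. Thus $G_E\ne\Phi$, and the leading term of $G_E\Phi^{-1}$ is $\mathrm du\in\grt_1$.

In that case Theorem~\ref{thm:DF}(a) provides an associator agreeing with $G_E$ to higher order than $\Phi$ does. Iterating and passing to the limit, we find that $G_E$ is itself an associator. Take $\Phi=G_E$. The previous paragraph then forces $f=1$.

For this $\Phi$, the element $\log(FF_{\Phi,w}^{-1})\in\hat\nn_n$ has image $st_{12}$ under $\pi_{12}$. Its components of degree at least $2$ lie in $\ib_n$ by Proposition~\ref{prop:normalizer}, and its component of degree $1$ does so automatically. This proves (i).

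If (i) holds, then $\Phi=G_{\pi_{12}F}$, which gives uniqueness. The cocycle $J$ vanishes on $\CD(n)$ \cite[\S1.3]{AET10}, and special automorphisms fix the right side of \eqref{KV2}. Hence $J(F)=J(F_{\Phi,w})$.
\end{proof}

\begin{cor}
Let $n\ge3$ and $F,F'\in\Sol(n)$.
\begin{enumerate}[label=(\alph*)]
\item The subgroups $F(\PB_n)_\K F^{-1}$ and $F'(\PB_n)_\K F'^{-1}$ of $\SAut_n$ either coincide or share no nontrivial Brunnian element.
\item If $n=3$, then $F$ expands every pure braid as soon as it expands two that do not commute.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Theorem~\ref{thm:genus0} to $F_{\Phi,w}F'^{-1}F\in\Sol(n)$. For (b), commutators in $(\PB_3)_\K$ are Brunnian, since $\PB_2$ is abelian.
\end{proof}

\begin{example}\label{ex:sharp}
The hypothesis on $b$ cannot be dropped, even for KV solutions. The Duflo function is additive under the action of the non-abelian group $\mathsf{GRT}_1$ \cite[\S2.2]{AET10}. So there are associators $\Phi\ne\Phi'$ with the same Duflo function. Let $v$ be a parenthesization of $A=\{1,\dots,n-1\}$, and put
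\[
F=F_\Phi^{A,n}\,F_{\Phi',v}.
\]
This is a KV solution, since operadic composition preserves KV solutions with a common Duflo function \cite[\S3.3]{DHLRS}. By \eqref{eq:commute} it expands every pure braid on the first $n-1$ strands. However, $\pi_{1n}F=F_\Phi$ and $\pi_{12}F=F_{\Phi'}$ have different KV associators, so $F$ is not of the form (i). It therefore expands no nontrivial Brunnian braid on $n$ strands.
\end{example}

\subsection{Classical solutions}
For composites of one classical solution, the twists are always expanded. We use them to turn any further braid into a Brunnian one.

\begin{theorem}\label{thm:classical}
For $F\in\Sol(2)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $F=e^{st_{12}}F_\Phi$ for some $s\in\K$ and some Drinfeld associator $\Phi$, that is, $F$ comes from a moperad expansion;
\item $\varphi_F$ factors through $\CD$;
\item for some $n$ and some parenthesization $w$ of $12\cdots n$, the composite $F_w$ expands an element of $(\PB_n)_\K\setminus\mathsf T_w$.
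\end{enumerate}
If these conditions fail, then for every $w$ the group of braids expanded by $F_w$ is exactly $\mathsf T_w$.
\end{theorem}

\begin{proof}
Under (i), the values of $\varphi_F$ on the two generators of $\PaB$ are $\Phi$ and $e^{t_{12}/2}$, so (ii) holds. Clearly (ii) implies (iii). The last assertion follows from the equivalence and Proposition~\ref{prop:operad}.

Assume (iii). Fix an associator $\Phi_0$ and write $F=gF_{\Phi_0}$, so that $F_w=g_wF_{\Phi_0,w}$. Conjugation by $F_{\Phi_0,w}$ and the logarithm identify the braids expanded by $F_w$ with the Lie algebra
\[
\mathfrak h_w=\{a\in\hat\ib_n:\ \Ad_{g_w}a\in\hat\ib_n\}.
\]
By Proposition~\ref{prop:operad}, $\mathsf T_w$ corresponds to the span $\mathfrak a_w\subset\mathfrak h_w$ of the $t_A$, with $A$ a bracket of $w$. Explicitly, $\mathfrak a_w$ consists of the $\sum c_{ij}t_{ij}$ in which $c_{ij}$ depends only on the smallest bracket containing $i$ and $j$.

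Choose $w$ and $a\in\mathfrak h_w\setminus\mathfrak a_w$ with $n$ minimal. Then $n\ge3$. By \eqref{eq:composites}, $\pi_S\mathfrak h_w\subset\mathfrak h_{w|S}$, so $\pi_Sa\in\mathfrak a_{w|S}$ for every proper subset $S$. We claim that $\mathfrak h_w$ contains a nonzero Brunnian element.

If $n=3$, let $A$ be the bracket of size two. The Lie algebra $\ib_3$ is the sum of its center and a free Lie algebra having $t_A$ as a generator. So the centralizer of $t_A$ is $\mathfrak a_w$, and $[t_A,a]\in\mathfrak h_w$ is nonzero. It is Brunnian because $\ib_2$ is abelian.

If $n\ge4$, let $a_1=\sum c_{ij}t_{ij}$ be the degree one part of $a$. Restricting to triples shows that $c_{ij}=c_{i'j}$ whenever some bracket contains $i$ and $i'$ but not $j$. Hence $a_1\in\mathfrak a_w$, and $a-a_1\in\mathfrak h_w$ is nonzero. It is Brunnian because each $s_ia$ has degree one.

This proves the claim. By Theorem~\ref{thm:genus0}, $F_w=\gamma F_{\Phi,w}$ for some associator $\Phi$ and some $\gamma\in\CD(n)$. Applying $\pi_{12}$ gives $F=e^{st_{12}}F_\Phi$.
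\end{proof}

\begin{thebibliography}{DHLRS25}

\bibitem[AET10]{AET10} A.~Alekseev, B.~Enriquez and C.~Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 143--189. Section numbers refer to arXiv:0903.4067.

\bibitem[AKKN18]{AKKN18} A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef, \emph{The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem}, Adv. Math. \textbf{326} (2018), 1--53.

\bibitem[AM06]{AM06} A.~Alekseev and E.~Meinrenken, \emph{On the Kashiwara--Vergne conjecture}, Invent. Math. \textbf{164} (2006), 615--634.

\bibitem[AT12]{AT12} A.~Alekseev and C.~Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. \textbf{175} (2012), 415--463.

\bibitem[DHLRS25]{DHLRS} Z.~Dancso, I.~Halacheva, G.~Laplante-Anfossi, M.~Robertson and C.~Singh, \emph{Genus zero Kashiwara--Vergne solutions from braids}, arXiv:2507.16243.

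\bibitem[Dri90]{Dri90} V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Algebra i Analiz \textbf{2} (1990), no.~4, 149--181.

\bibitem[EF26]{EF26} B.~Enriquez and H.~Furusho, \emph{A stabilizer interpretation of the Grothendieck--Teichm\"uller group $\mathsf{GRT}_1(\mathbf k)$}, arXiv:2607.09231.

\bibitem[Fel18]{Fel18} M.~Felder, \emph{Internally connected graphs and the Kashiwara--Vergne Lie algebra}, Lett. Math. Phys. \textbf{108} (2018), 1407--1441.

\bibitem[Fur10]{Fur10} H.~Furusho, \emph{Pentagon and hexagon equations}, Ann. of Math. \textbf{171} (2010), 545--556.

\bibitem[Iha92]{Iha92} Y.~Ihara, \emph{On the stable derivation algebra associated with some braid groups}, Israel J. Math. \textbf{80} (1992), 135--153.

\bibitem[KV78]{KV78} M.~Kashiwara and M.~Vergne, \emph{The Campbell--Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978), 249--272.

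\bibitem[Kun25]{Kun25} Y.~Kuno, \emph{Emergent version of Drinfeld's associator equations}, with an appendix by D.~Bar-Natan, arXiv:2504.02549.

\bibitem[NW25]{NW25} F.~Naef and T.~Willwacher, \emph{Numerical computation of linearized KV and the Deligne--Drinfeld and Broadhurst--Kreimer conjectures}, arXiv:2508.08081.

\bibitem[Ren26]{Ren26} M.~Ren, \emph{Brunnian braids and the inclusion from double shuffle Lie algebra to Kashiwara--Vergne Lie algebra}, arXiv:2605.20844.

\bibitem[Reu93]{Reu93} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
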